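\documentclass[reqno]{article}

\usepackage{mathtools,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}

\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\mufix}{\mu_{\mathrm{fix}}}

\title{A short proof of the Voronoi law for successive derivatives of hyperexponential functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of P\'olya, the zeros of high derivatives of a meromorphic function gather on the Voronoi diagram of its poles. H\"agg and Shapiro recently determined the limiting zero distribution for \(f=(P/Q)\exp(S/T)\), where finite essential singularities are present. Their proof rests on multi-saddle asymptotics obtained by Picard--Lefschetz theory. We prove their fixed-scale Voronoi law in full without any asymptotic expansion. Cauchy's inequality bounds \(|f^{(n)}|\) from above, a single Laurent coefficient bounds its maximum on a small circle from below, and the maximum principle does the rest. This argument applies to arbitrary isolated singularities. It also recovers the known \(L^1\)-rate of convergence in the cell of an essential singularity.
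\end{abstract}

\section{Introduction}

\subsection{Short historical account}
P\'olya's shire theorem of 1922 \cite{Po} says that the zeros of the successive derivatives of a meromorphic function accumulate exactly at the points that have more than one nearest pole. Behind it is the following growth estimate.

\begin{THEO}[P\'olya]\label{th:polya}
Let \(f\) be meromorphic in \(\C\), and let \(a\) be a pole of \(f\). Then \(|f^{(n)}(z)/n!|^{1/n}\to|z-a|^{-1}\) locally uniformly on the set of \(z\ne a\) whose only nearest pole is \(a\).
\end{THEO}

Starting from this estimate, B\o gvad and H\"agg \cite{BH} found the limiting zero-counting measure for rational functions. H\"agg \cite{H} allowed a factor \(e^{p}\) with \(p\) a polynomial, and \cite{BSTW} gives a version on compact Riemann surfaces.

Theorem~\ref{th:polya} fails at an essential singularity. In P\'olya's example \(z^{-1}e^{-1/z}\), the zeros of the derivatives accumulate along the whole positive axis \cite{Po2}. Nevertheless, H\"agg and Shapiro \cite[\S5]{HS} established a limit law for all hyperexponential functions with finite essential singularities. In place of Theorem~\ref{th:polya} they prove a parameter-uniform Wright expansion of \(f^{(n)}\) in each Stokes chamber \cite[\S4]{HS}. This requires a study of gradient flows, thimble bases in relative homology, and saddle-point estimates, after which a Poisson--Jensen argument yields convergence in \(L^1\). We know of no other proof of their law.

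The proof below dispenses with that analysis. Its general scheme is classical: extract a subharmonic limit, bound it by a harmonic function, and force equality by the maximum principle. Arguments of this kind prove theorems of Jentzsch--Szeg\H o type \cite{BSS,CL}. For subharmonic limits in the study of zeros, including zeros of successive derivatives, see also \cite{BE,Er}. What we add is the observation that any one nonzero coefficient of the principal part provides the point of equality that this scheme needs.

\subsection{Our setup}
We follow the notation of \cite{HS}. Let
\begin{equation}\label{eq:f}
f=\frac PQ\exp\!\left(\frac ST\right),
\end{equation}
where \(P,Q,S,T\in\C[z]\), \(P\ne0\), \(\gcd(P,Q)=\gcd(S,T)=1\), the denominators \(Q\) and \(T\) are monic, and \(\deg T\ge1\). Let \(\Sigma=\{a_1,\dots,a_N\}\) be the zero set of \(QT\), and let \(m_i\ge0\) be the order of vanishing of \(T\) at \(a_i\). The point \(a_i\) is a pole of \(f\) if \(m_i=0\), and an essential singularity otherwise.

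If the polynomial part of \(S/T\) is nonconstant, write its leading term as \(\tau_hz^h\) and put \(\sigma:=\log|h\tau_h|\) and \(s_n:=\log n!\). If it is constant, put \(h:=0\), \(\sigma:=0\) and \(s_n:=0\). Set
\[
W(z):=\prod_{i=1}^N(z-a_i)^{m_i+1},\qquad d:=\deg W\ge2,\qquad \kappa:=d+h-1\ge1 .
\]
Let \(P_T\) be the monic divisor of \(P\) of largest degree all of whose zeros are zeros of \(T\), and define \(B_n\) by
\begin{equation}\label{eq:B}
f^{(n)}=\Phi\,\frac{B_n}{W^n},\qquad \Phi:=\frac{P_T}{Q}\exp\!\left(\frac ST\right).
\end{equation}
By Proposition~\ref{prop:deg}, \(B_n\) is a nonzero polynomial. We denote its leading coefficient by \(\gamma_n\). When \(\deg B_n>0\), put
\[
\mu_n:=\frac1{\deg B_n}\sum_{B_n(\zeta)=0}\delta_\zeta,
\qquad
\widetilde L_n:=\frac{\log|B_n|-\log|\gamma_n|-s_n}{\deg B_n}.
\]
Zeros are always counted with multiplicity, so \(\mu_n=(2\pi)^{-1}\Delta\widetilde L_n\).

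\subsection{Main results}
\begin{enumerate}
\item \textbf{Growth of derivatives.} For any function whose singularities in \(\C\) form a nonempty set \(\Sigma\) of isolated, nonremovable points, Theorem~\ref{thm:growth} shows that
\[
\frac1n\log\left|\frac{f^{(n)}}{n!}\right|\longrightarrow-\log\operatorname{dist}(\,\cdot\,,\Sigma)
\qquad\text{in }\Lloc(\C\setminus\Sigma).
\]
\item \textbf{Fixed-scale law.} Theorem~\ref{thm:limit} is the main theorem of \cite{HS}, with all five of its parts. The potentials \(\widetilde L_n\) converge in \(\Lloc(\C)\). The limit of \(\mu_n\) consists of an explicit density on the Voronoi edges, a mass \(m_i/\kappa\) at each \(a_i\), and a mass \(h/\kappa\) at infinity.
\item \textbf{Rate.} On compact subsets of the punctured open cell of an essential singularity \(a_i\), the \(L^1\)-error is \(O(n^{-1/(m_i+1)})\), as in \cite{HS}; see Corollary~\ref{cor:rate}.
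\end{enumerate}
The microscopic and sublinear limit laws of \cite[\S\S6--7]{HS} are separate theorems about finer scales. They are neither used nor reproved here.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} recalls Voronoi cells and the compactness theorem for subharmonic functions. Section~\ref{sec:B} finds the leading term of \(B_n\). Section~\ref{sec:coef} contains the new argument, and Section~\ref{sec:global} deduces the fixed-scale law from it. Section~\ref{sec:cons} collects three further consequences.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Voronoi diagrams}
Let \(\Sigma=\{a_1,a_2,\dots\}\subset\C\) be nonempty, closed and discrete, and put \(\rho(z):=\operatorname{dist}(z,\Sigma)\). The cells \(\mathcal V_i:=\{z:|z-a_i|=\rho(z)\}\) form a locally finite tiling of the plane by convex polygonal sets. If two cells share a side, we call it the edge \(E_{ij}\); otherwise \(E_{ij}:=\varnothing\). Arclength on the edges is denoted by \(\mathrm d\ell\). The punctured open cells
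\[
\Omega_i:=\mathcal V_i^\circ\setminus\{a_i\}
\]
are connected, and together they cover \(\C\) up to a set of area zero.

\subsection{Subharmonic functions}
Subharmonic functions are understood not to be identically \(-\infty\). We use their basic properties freely; see \cite{Ra}. We also need the following textbook result, whose second part is Hartogs' lemma.

\begin{THEO}[{\cite[Theorem~4.1.9]{Ho}}]\label{th:compact}
Let \(u_n\) be subharmonic on a domain \(X\subset\C\) and uniformly bounded above on each compact subset of \(X\).
\begin{enumerate}
\item Either \(u_n\to-\infty\) uniformly on compact sets, or some subsequence converges in \(\Lloc(X)\) to a subharmonic function.
\item If \(u_n\to u\) in \(\Lloc(X)\) with \(u\) subharmonic, then \(\limsup_n\max_Ku_n\le\max_Ku\) for every nonempty compact \(K\subset X\).
\end{enumerate}
\end{THEO}

The maxima are attained, by upper semicontinuity. We write \(2\partial=\partial_x-i\partial_y\). The Cauchy transform \(C_\mu(z):=\int(z-\zeta)^{-1}\dd\mu(\zeta)\) of a finite measure \(\mu\) is locally integrable and satisfies \(\bar\partial C_\mu=\pi\mu\).

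\section{The polynomial factor \texorpdfstring{$B_n$}{Bn}}\label{sec:B}

The recurrence below and its use for \(h>0\) are taken from \cite{H} and \cite[\S3]{HS}. We use it for \(h=0\) as well, which avoids any further division into cases.

\begin{prop}[degree and leading coefficient]\label{prop:deg}
Every \(B_n\) is a nonzero polynomial, and
\[
\deg B_n=\kappa n+O(1),\qquad \log|\gamma_n|+s_n=\log n!+n\sigma+O(\log n).
\]
\end{prop}

\begin{proof}
The function \(\Phi'/\Phi=(S/T)'+P_T'/P_T-Q'/Q\) has a pole of order at most \(m_i+1\) at each \(a_i\) and no other finite pole. Hence \(U:=W\Phi'/\Phi\) is a polynomial. Differentiating \eqref{eq:B} gives
\begin{equation}\label{eq:rec}
B_0=P/P_T,\qquad B_{n+1}=WB_n'+(U-nW')B_n .
\end{equation}
Thus \(B_n\) is a polynomial, and it is nonzero because \(f\) is not a polynomial.

If \(h>0\), the leading term of \(U\) is \(h\tau_hz^\kappa\) with \(\kappa\ge d\), so \(UB_n\) has higher degree than the other terms of \eqref{eq:rec}. Therefore \(\deg B_{n+1}=\deg B_n+\kappa\) and \(\gamma_{n+1}=h\tau_h\gamma_n\), and both estimates follow.

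If \(h=0\), then \(\kappa=d-1\) and \(U=bz^\kappa+O(z^{\kappa-1})\) at infinity, where \(b:=\deg P_T-\deg Q\). With \(e_n:=\deg B_n+b-nd\), the recurrence gives
\[
B_{n+1}=e_n\gamma_nz^{\deg B_n+\kappa}+\text{terms of lower degree}.
\]
In particular \(e_{n+1}\le e_n-1\), so \(e_n<0\) for all large \(n\). For these \(n\) we get \(\deg B_{n+1}=\deg B_n+\kappa\), \(e_{n+1}=e_n-1\) and \(\gamma_{n+1}=e_n\gamma_n\). Hence \(|\gamma_{n+1}/\gamma_n|=n+O(1)\), and summing logarithms gives \(\log|\gamma_n|=\log n!+O(\log n)\).
\end{proof}

\section{Coefficient estimates on open Voronoi cells}\label{sec:coef}

In this section \(\Sigma\) is any nonempty closed discrete set, and \(f\) is any holomorphic function on \(\C\setminus\Sigma\) for which no point of \(\Sigma\) is removable. No derivative of \(f\) vanishes identically, so the functions
\[
u_n:=\frac1n\log\left|\frac{f^{(n)}}{n!}\right|,\qquad n\ge1,
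\]
are subharmonic on the domain \(\C\setminus\Sigma\).

\subsection{Taylor and Laurent coefficients}

\begin{lem}[two Cauchy estimates]\label{lem:cauchy}
\mbox{}
\begin{enumerate}
\item The \(u_n\) are uniformly bounded above on compact subsets of \(\C\setminus\Sigma\), and \(\limsup_nu_n(z)\le-\log\rho(z)\) for every \(z\notin\Sigma\).
\item For every circle \(\Gamma=\{|z-a_i|=r\}\subset\Omega_i\) there is a constant \(C\) such that
\[
\max_\Gamma u_n\ge-\log r-\frac Cn\qquad(n\ge1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Cauchy's inequality for Taylor coefficients reads
\begin{equation}\label{eq:cauchy}
u_n(z)\le-\log t+\frac1n\max_{|\zeta-z|=t}\log|f(\zeta)|,\qquad 0<t<\rho(z).
\end{equation}
Taking \(t=\frac12\min_K\rho\) gives the bound on a compact set \(K\). Letting \(n\to\infty\) and then \(t\uparrow\rho(z)\) completes the proof of (1).

Since \(a_i\) is not removable, the Laurent series of \(f\) at \(a_i\) has a term \(c(z-a_i)^{-k}\) with \(c\ne0\) and \(k\ge1\). The coefficient of \((z-a_i)^{-n-k}\) in \(f^{(n)}/n!\) is then \((-1)^n\binom{n+k-1}{n}c\). By Cauchy's inequality for Laurent coefficients,
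\[
|c|\le\binom{n+k-1}{n}|c|\le r^{n+k}\max_\Gamma\left|\frac{f^{(n)}}{n!}\right| .
\]
This is (2), with \(C=\log(r^k/|c|)\).
\end{proof}

\subsection{Growth of the derivatives}

\begin{theorem}[P\'olya's estimate in the mean]\label{thm:growth}
One has \(u_n\to-\log\rho\) in \(\Lloc(\C\setminus\Sigma)\).
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cauchy}, the \(u_n\) are locally uniformly bounded above, and no subsequence tends to \(-\infty\) uniformly on compact sets. By Theorem~\ref{th:compact}(1), every subsequence therefore has a further subsequence that converges in \(\Lloc(\C\setminus\Sigma)\), and almost everywhere, to a subharmonic function \(u\). It suffices to show that \(u=-\log\rho\) on each \(\Omega_i\).

The function \(w:=u+\log|z-a_i|\) is subharmonic on \(\Omega_i\). Lemma~\ref{lem:cauchy}(1) gives \(w\le0\) almost everywhere in \(\Omega_i\), and hence everywhere in \(\Omega_i\) by the sub-mean inequality on disks. On a small circle \(\Gamma\) about \(a_i\), Theorem~\ref{th:compact}(2) and Lemma~\ref{lem:cauchy}(2) give \(\max_\Gamma w\ge0\). So \(w\) attains its maximum \(0\) at a point of the connected open set \(\Omega_i\). By the maximum principle, \(w\equiv0\).
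\end{proof}

\section{The fixed-scale Voronoi law}\label{sec:global}

We return to the function \eqref{eq:f} and put
\[
\Psi:=\frac1\kappa\bigl(\log|W|-\log\rho-\sigma\bigr).
\]

\begin{theorem}[fixed-scale Voronoi law of H\"agg and Shapiro]\label{thm:limit}
\mbox{}
\begin{enumerate}
\item \textbf{(Potentials.)} The degree of \(B_n\) is positive for large \(n\), and \(\widetilde L_n\to\Psi\) in \(\Lloc(\C)\).
\item \textbf{(Limit in the plane.)} The measures \(\mu_n\) converge vaguely on \(\C\) to
\begin{equation}\label{eq:measure}
\mufix:=\frac{\Delta\Psi}{2\pi}
=\frac1\kappa\sum_{i=1}^Nm_i\delta_{a_i}
+\frac1{2\pi\kappa}\sum_{i<j}\frac{|a_i-a_j|}{|z-a_i|\,|z-a_j|}\dd\ell\big|_{E_{ij}}.
\end{equation}
\item \textbf{(Total mass.)} One has \(\mufix(\C)=(d-1)/\kappa=1-h/\kappa\). If \(h=0\), then \(\mu_n\to\mufix\) weakly on \(\C\).
\item \textbf{(Limit on the sphere.)} On \(\widehat\C=\C\cup\{\infty\}\), the measures \(\mu_n\) converge weakly to \(\mufix+(h/\kappa)\delta_\infty\).
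\item \textbf{(Cauchy transform.)} For \(z\in\Omega_i\), with \(\delta_{ij}\) the Kronecker symbol,
\begin{equation}\label{eq:transform}
C_{\mufix}(z)=2\partial\Psi(z)
=\frac1\kappa\left(\frac{W'(z)}{W(z)}-\frac1{z-a_i}\right)
=\frac1\kappa\sum_{j=1}^N\frac{m_j+1-\delta_{ij}}{z-a_j}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part \textup{(1)}]
The functions \(v_n:=\frac1n\log|B_n/n!|\) are subharmonic on all of \(\C\). By \eqref{eq:B},
\begin{equation}\label{eq:v}
v_n=u_n+\log|W|-\tfrac1n\log|\Phi|\qquad\text{on }\C\setminus\Sigma,
\end{equation}
where \(\Phi\) is holomorphic and zero-free. Theorem~\ref{thm:growth} thus gives \(v_n\to\log|W|-\log\rho\) in \(\Lloc(\C\setminus\Sigma)\).

To include the points of \(\Sigma\) we use compactness, as in \cite[\S5]{HS}. By \eqref{eq:v} and Lemma~\ref{lem:cauchy}(1), the \(v_n\) are uniformly bounded above on each circle enclosing \(\Sigma\), and hence inside it. No subsequence tends to \(-\infty\) locally uniformly, so by Theorem~\ref{th:compact}(1) every subsequence has a further subsequence converging in \(\Lloc(\C)\). The limit can only be \(\log|W|-\log\rho\). Hence the whole sequence converges to this function in \(\Lloc(\C)\).

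Finally, Proposition~\ref{prop:deg} shows that \(\deg B_n>0\) for large \(n\) and that
\begin{equation}\label{eq:L}
\widetilde L_n=\left(\frac1\kappa+O\Bigl(\frac1n\Bigr)\right)\left(v_n-\sigma+O\Bigl(\frac{\log n}n\Bigr)\right),
\end{equation}
with error terms independent of \(z\). Therefore \(\widetilde L_n\to\Psi\) in \(\Lloc(\C)\).
\end{proof}

What remains is a computation with the explicit function \(\Psi\). The calculation of the edge density goes back to \cite{BH}.

\begin{proof}[Proof of parts \textup{(2)--(5)}]
(2) Write
\[
\kappa\Psi=\sum_im_i\log|z-a_i|+G-\sigma,\qquad G:=\max_iG_i,\qquad G_i:=\sum_{j\ne i}\log|z-a_j| .
\]
This shows that \(\Psi\) is subharmonic on \(\C\), and the first sum gives the atoms in \eqref{eq:measure}. The function \(G\) is continuous. On \(\mathcal V_i\) it equals \(G_i\), which is harmonic near \(\mathcal V_i\). By Green's formula on each cell, \(\Delta G\) is the measure on the edges whose density on \(E_{ij}\) is the normal derivative of \(G_j-G_i\) in the direction of \(\mathcal V_j\). Now \(G_j-G_i=\log|(z-a_i)/(z-a_j)|\) vanishes on \(E_{ij}\) and is positive on the side of \(\mathcal V_j\). The normal derivative is therefore the length of the gradient, namely
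\[
\left|\frac1{z-a_i}-\frac1{z-a_j}\right|=\frac{|a_i-a_j|}{|z-a_i|\,|z-a_j|}.
\]
This proves \eqref{eq:measure}. Taking Laplacians in (1) gives \(\mu_n\to\mufix\) as distributions, and hence vaguely, since the measures are positive.

(3) By Jensen's formula, the mean of \(\Psi\) on \(|z|=R\) differs by a constant from \(\int_1^R\mufix(\{|z|\le t\})\,t^{-1}\dd t\). On the other hand, \(\Psi=\frac{d-1}\kappa\log|z|+O(1)\) at infinity. Dividing by \(\log R\) and letting \(R\to\infty\) gives the mass. If \(h=0\), the probability measures \(\mu_n\) converge vaguely to a probability measure, and so they converge weakly.

(4) A continuous function on \(\widehat\C\) is a constant plus a uniform limit of continuous functions with compact support in \(\C\). Since \(\mu_n\) and \(\mufix+(h/\kappa)\delta_\infty\) all have mass one, the claim follows from (2).

(5) Differentiating \(\Psi\) on \(\Omega_i\) gives the last two equalities in \eqref{eq:transform}. As \(\Psi\) is continuous across the edges, these formulas also give its distributional derivative. In particular \(2\partial\Psi=O(1/|z|)\) at infinity.

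The difference \(F:=2\partial\Psi-C_{\mufix}\) satisfies \(\bar\partial F=\frac12\Delta\Psi-\pi\mufix=0\), so it is represented by an entire function. The mean of \(\xi\mapsto(\xi-\zeta)^{-1}\) over the disk \(|\xi-z|<1\) has modulus at most \(\min\{1,|z-\zeta|^{-1}\}\). By Fubini's theorem and dominated convergence, the mean of \(C_{\mufix}\) over this disk tends to \(0\) as \(z\to\infty\). The same holds for \(2\partial\Psi\). The mean value property and Liouville's theorem now give \(F=0\) almost everywhere. Both \(2\partial\Psi\) and \(C_{\mufix}\) are continuous on \(\Omega_i\), so they agree at every point there.
\end{proof}

\section{Consequences for zeros of derivatives}\label{sec:cons}

The first two corollaries recover complements to the fixed-scale law proved in \cite{HS}. The third goes beyond the hyperexponential class.

\begin{cor}[zeros of \(f^{(n)}\)]
The zeros of \(B_n\) are exactly the zeros of \(f^{(n)}\) in \(\C\setminus\Sigma\), with the same multiplicities. Theorem~\ref{thm:limit} therefore describes the latter as well.
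\end{cor}

\begin{proof}
In view of \eqref{eq:B}, we only need \(B_n(a_i)\ne0\), which we check as in \cite[\S3]{HS}. We have \(B_0(a_i)\ne0\), and \eqref{eq:rec} gives \(B_{n+1}(a_i)=(U(a_i)-nW'(a_i))B_n(a_i)\). If \(m_i\ge1\), then \(W'(a_i)=0\), while \(U(a_i)\ne0\) because \(\Phi'/\Phi\) has a pole of exact order \(m_i+1\). If \(m_i=0\), the factor equals \(-(k+n)W'(a_i)\ne0\), where \(k\ge1\) is the order of the zero of \(Q\) at \(a_i\).
\end{proof}

\begin{cor}[rate in an essential cell]\label{cor:rate}
Let \(m:=m_i\ge1\), and let \(K\subset\Omega_i\) be compact. Then
\[
\|\widetilde L_n-\Psi\|_{L^1(K)}=O\bigl(n^{-1/(m+1)}\bigr),
\]
and \(f^{(n)}\) has \(O(n^{m/(m+1)})\) zeros in \(K\).
\end{cor}

\begin{proof}
For \(n\ge2\) put \(\varepsilon_n:=n^{-1/(m+1)}\), the scale used for the upper bound in \cite[\S4]{HS}. The union of the disks \(|\zeta-z|\le|z-a_i|\), \(z\in K\), is compact and meets \(\Sigma\) only at \(a_i\). On this set, \(\log|f(\zeta)|\le C_K|\zeta-a_i|^{-m}\). Apply \eqref{eq:cauchy} with \(t=(1-\varepsilon_n)\rho(z)\). On that circle \(|\zeta-a_i|\ge\varepsilon_n\rho(z)\), so
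\[
u_n+\log\rho\le-\log(1-\varepsilon_n)+O\bigl(n^{-1}\varepsilon_n^{-m}\bigr)=O(\varepsilon_n)\qquad\text{on }K .
\]
Since \(K\) is arbitrary, the subharmonic functions \(w_n:=(u_n+\log\rho)/\varepsilon_n\) are locally uniformly bounded above on \(\Omega_i\). Lemma~\ref{lem:cauchy}(2) gives \(\max_\Gamma w_n\ge-C/(n\varepsilon_n)\), and the right-hand side tends to \(0\). By Theorem~\ref{th:compact}(1), every subsequence of \((w_n)\) has a further subsequence converging in \(\Lloc(\Omega_i)\). Hence \((w_n)\) is bounded in \(L^1\) on each compact subset of \(\Omega_i\).

The rate now follows from \eqref{eq:v} and \eqref{eq:L}. The counting measure of the zeros of \(f^{(n)}\) in \(\Omega_i\) is \(n\varepsilon_n\Delta w_n/(2\pi)\). Testing it against a nonnegative function in \(C_c^\infty(\Omega_i)\) that equals \(1\) on \(K\) gives the bound \(O(n\varepsilon_n)\).
\end{proof}

\begin{cor}[arbitrary isolated singularities]
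Let \(f\) and \(\Sigma\) be as in Section~\ref{sec:coef}. Then, vaguely on \(\C\setminus\Sigma\),
\[
\frac1n\sum_{f^{(n)}(\zeta)=0}\delta_\zeta\longrightarrow
\frac1{2\pi}\sum_{i<j}\frac{|a_i-a_j|}{|z-a_i|\,|z-a_j|}\dd\ell\big|_{E_{ij}} .
\]
In particular, every open set meeting a Voronoi edge contains zeros of \(f^{(n)}\) for all large \(n\).
\end{cor}

\begin{proof}
Take Laplacians in Theorem~\ref{thm:growth}. The function \(-\log\rho\) is continuous on \(\C\setminus\Sigma\) and harmonic on each \(\Omega_i\), and its branches on \(\mathcal V_j\) and \(\mathcal V_i\) differ by \(\log|(z-a_i)/(z-a_j)|\). The edge computation in the proof of Theorem~\ref{thm:limit}(2) therefore applies unchanged.
\end{proof}

\end{document}
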